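# Unboundedly many phase-controlled current reversals in a slowly driven inertial ratchet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the deterministic inertial ratchet under a triangular force whose asymmetry is set by a phase. Simulations have indicated that this phase can reverse the current. We prove that, for weak friction, an amplitude between the two depinning forces and every sufficiently long period $T$, varying the phase alone reverses the ensemble current at least $cT$ times, with an explicit $c>0$. The reversed current is carried by an attracting orbit that follows the top of a potential barrier, and it is asymptotically the largest that any trajectory can have. We also determine the current reversal diagram in the slow limit, outside an exponentially small set of parameters.

## 1. Introduction

A particle in a periodic potential can drift under a force of zero mean when a spatial or temporal symmetry is broken [1,2]. Jung, Kissner and Hänggi [3] found numerically that the drift of a noiseless inertial particle changes sign as the amplitude grows. Mateos [4] related these reversals to bifurcations, and Barbi and Salerno [5] to phase locking. Kenfack, Sweetnam and Pattanayak [6] stressed that coexisting attractors make an ensemble average necessary.

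Dandogbessi, Akin-Ojo and Kenfack [7] then introduced a triangular drive with an adjustable phase $\lambda$. Their simulations, made at one period, show zero, direct and reversed transport, an intermittent dependence on $\lambda$, and a reversal diagram in the plane of amplitude and phase.

For slow driving, the current is commonly estimated by averaging the static velocity–force characteristic along its hysteretic branches [8–10]. The closest rigorous result we know is that of Buttà and Negrini [11]. They justify the adiabatic limit for a smoothed square wave whose two levels lie beyond the depinning forces, so that hysteresis plays no part. Recent computer-assisted proofs bound rotation sets of the frictionless driven pendulum [12], but do not address ensemble currents. We know of no proof of even one phase-induced reversal in the model of [7].

In this work we prove that the number of such reversals grows at least linearly with the period. They occur at amplitudes where the hysteretic estimate predicts no reversal at all. We also prove that this estimate is correct outside an exponentially small set of parameters, which gives the limiting reversal diagram.

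The reversals are due to *canards*, solutions that follow an unstable state for a long time. Attracting canard cycles in thin parameter windows were found on the torus by Guckenheimer and Ilyashenko [13]; see also [14,15] and Levi's study of forced relaxation oscillations [16]. We borrow from [13] the balance between contraction on a stable branch and expansion on an unstable one. On the torus, a canard changes the displacement per period by a bounded amount. With inertia, it can release the particle onto a running state that is otherwise out of reach, and the change is proportional to $T$.

Section 2 describes the model and Section 3 its transport properties. Section 4 contains the two theorems and their proofs, and Section 5 concludes.

## 2. The model

The equation of motion is

$$\ddot x+b\dot x+V'(x)=F(t),\qquad V(x)=-\frac{\kappa}{2\pi}\Big(\sin\theta+\frac14\sin2\theta\Big),\qquad \theta=2\pi x+\theta_0 . \tag{1}$$

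Here $\theta_0=\arccos\frac{\sqrt3-1}{2}$ and $\kappa=(2\pi\sqrt3\sin\theta_0)^{-1}=0.09874\ldots$, so that $V'(0)=0$ and $V''(0)=1$. This is the normalization of [4], and the one described in words in [7]. The constant $\delta$ printed in [7] gives a larger $\kappa$, which only rescales $t$, $b$ and the force. We write $v=\dot x$ and assume throughout that $0<b\le0.1$.

The force is $T$-periodic and piecewise linear, with values $0,Q,0,-Q,0$ at $t=0,\lambda,T/2,T-\lambda,T$. It rises during a fraction $\alpha=2\lambda/T$ of the period. The times needed for a unit rise and a unit fall are

$$\sigma_\uparrow=\frac{\alpha T}{2Q},\qquad \sigma_\downarrow=\frac{(1-\alpha)T}{2Q}.$$

We call the two half-periods the positive and the negative *pulse*. The reflection $x\mapsto-x$ exchanges their roles.

The *frozen system* is (1) with a constant force $f$. Since $V'=\kappa[\frac34-(\cos\theta+\frac12)^2]$, it has equilibria exactly when $-D_-\le f\le D_+$. The depinning forces are

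$$D_+=\tfrac34\kappa=0.07405\ldots,\qquad D_-=2D_+ .$$

For $-D_-<f<D_+$ there is a well $w(f)$ with $\theta\in(0,2\pi/3)$ and a saddle $s(f)$ with $\theta\in(4\pi/3,2\pi)$. If also $f<\kappa/2$, their integer translates are the only equilibria. One has

$$V''(w)=-V''(s)=k(f)\in(0,1.1),\qquad w'=-s'=1/k.$$

The contraction rate at the well and the expansion rate at the saddle are

$$\mu(f)=\frac b2-\operatorname{Re}\sqrt{\frac{b^2}4-k},\qquad \nu(f)=\sqrt{\frac{b^2}4+k}-\frac b2<1.05 .$$

On $[0,0.07]$ one has $k>0.2$, and hence $\mu=b/2$.

## 3. Transport properties of a particle

Fix a compactly supported probability measure $\mathbb P$ of states at $t=0$ that gives no weight to the stable manifolds of the undriven saddles. Any density in $(x,v)$ qualifies, as do particles at rest with a density in $x$. The current is

$$J=\lim_{t\to\infty}\int\frac{x(t)-x(0)}{t}\,d\mathbb P .$$

If the limit fails to exist, our statements hold for both the upper and the lower limit. Choose $W>(Q+D_-)/b$ so that the strip $|v|\le W$ contains the support of $\mathbb P$. The strip is forward invariant and absorbing, and we work inside it.

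We say that the ratchet is **$\varepsilon$-locked at $j$** if there is an asymptotically stable solution with $x(t+T)=x(t)+n$ and $|n/T-j|<\varepsilon$, whose basin on the cylinder has measure at least $1-\varepsilon$. In that case $|J-j|\le(1+2W)\varepsilon$.

### The static characteristic

The qualitative part of the next lemma is classical for the pendulum [17,18].

**Lemma 1.** *There are retrapping forces $0<R_\pm<0.3b$ with the following properties.*

*(i) The frozen system has a cycle on the cylinder exactly when $f>R_+$ or $f<-R_-$. It is unique, hyperbolic and attracting, and $v$ has the sign of $f$ on it. It attracts every orbit if $f>D_+$ or $f<-D_-$.*

*(ii) If $-R_-<f<R_+$, every orbit tends to an equilibrium, and the unstable separatrices of each saddle tend to the two adjacent wells. If $-D_-<f<-R_-$, every orbit tends to an equilibrium or to the cycle, and the left separatrix tends to the cycle.*

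*(iii) Let $u_\pm(f)$ be the mean speed on the cycle at force $\pm f$, set to zero for $f\le R_\pm$. Put $G_\pm(f)=\int_0^fu_\pm$. Then $e_\pm(f)=f^2/2b-G_\pm(f)$ is nondecreasing and lies in $[0,0.054b]$.*

*Proof.* We treat $f\ge0$. The same argument applies to $V(-x)$.

The energy $v^2/2+V-fx$ decreases, so an orbit never returns to a point where it has turned. A cycle is therefore a graph $v=p(x)$ of one sign, with

$$pp'+bp+V'=f,\qquad m:=\int_0^1p\,dx=f/b .$$

The divergence of the vector field is $-b$. Thus every cycle is hyperbolic and attracting, and it cannot coexist with another cycle or with a separatrix loop. For $f>D_+$, the Poincaré–Bendixson theorem gives a globally attracting cycle.

If a cycle or a loop exists at $f$, then for any larger force the region above it is forward invariant and free of equilibria, so it contains a cycle. Cycles therefore exist on an open half-line $f>R_+$, they rise with $f$, and there is no loop for $f<R_+$.

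Put $q=p-m$ and $\Phi=\int_0^xq$. Then $p^2/2+V+b\Phi$ is constant. Multiplying by $q$ and integrating over a period gives

$$\tfrac12\int q^2(p+m)=-\int qV,\qquad\text{so}\qquad \|q\|_2\le \frac{2\|V\|_2}{m}<\frac{0.023}{m}.$$

The oscillation of $V$ satisfies $2\operatorname{osc}V<0.0693$, and $2\operatorname{osc}\Phi\le\|q\|_2$. For $m\ge0.3$ it follows that $p^2\ge m^2-0.077\ge m^2/9$. If $R_+\ge0.3b$, the cycles would converge to a cycle as $f\downarrow R_+$, which is impossible. So $R_+<0.3b<\kappa/2$.

Since $1/u_+=\int dx/p$, we have

$$m-u_+=\frac{u_+}{m}\int \frac{q^2}{p}\,dx\ge0 .$$

For $m\ge0.3$ this is at most $0.0016/m^3$. Hence $\int_0^\infty(m-u_+)\,dm\le0.045+0.009$, which is (iii).

Now let $f\ge0$ be a force with one well per period. The left separatrix falls into the adjacent well, by energy. The right separatrix either turns and falls into the next well, forms a loop, or passes the next saddle.

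In the third case its successive velocities at $x=s \pmod 1$ increase, and it converges to a cycle. In the first case there is no cycle. Indeed, the return map of the half-line $x=s$, $v>0$ is then defined on some $(v_1,\infty)$ with $v_1>0$, and it tends to $0$ at $v_1$. Its smallest fixed point would have multiplier at least $1$.

So the first case holds for $f<R_+$ and the third for $f>R_+$. The first case is open and holds at $f=0$, so $R_+>0$. Poincaré–Bendixson completes (ii). ∎

The numbers $A_\pm=G_\pm(D_\pm)$ are the areas of the two hysteresis loops.

### Slow driving

From now on $\alpha$ lies in a fixed compact subinterval of $(0,1)$. Constants are chosen in this order: a small $\eta$, then $L$ and $\rho$ below, then a block size $r$, and finally a lower bound on $T$. Constants in $O(\eta T)$ do not depend on $\eta$.

A *branch* $\Gamma_f$, $f\in I$, is the family of wells, saddles or cycles over a compact interval on which they are hyperbolic. Let $\bar u(f)$ be its mean velocity. Let $\ell(f)$ be $-\mu$, $\nu$ or $0$, respectively. The following is a standard form of slow tracking (compare [19]).

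**Lemma 2.** *(a) There are $L$ and $\rho>0$ such that the following holds for large $T$. Suppose that $F\in I$ during a time interval of length $L$, and that a solution starts within $2\rho$ of $\Gamma_F$. Then its displacement is within $\eta L$ of $\int\bar u(F)\,dt$, and the derivative of the solution map has norm at most $\exp\int(\ell(F)+\eta)\,dt$.*

*(b) Let $\Gamma$ be attracting, and let $Z$ be a compact set of pairs $(z,f)$ with $f\in I$ and $z$ in the basin of $\Gamma_f$. For large $T$, a solution starting in $Z$ comes within $\rho/2$ of $\Gamma_F$ in a time bounded independently of $T$. It stays that close as long as $F\in I$.*

*Proof.* On bounded time intervals, the flow is uniformly $C^1$-close to the frozen flow as $T\to\infty$. On $\Gamma_f$, the frozen displacement is $\bar uL+O(1)$ and the frozen derivative is $O((1+L)e^{\ell L})$, uniformly in $f$. Choosing $L$, then $\rho$, then $T$ gives (a).

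For (b), take $\rho'$ so small that frozen orbits starting within $\rho'$ of $\Gamma_f$ are attracted and stay within $\rho/4$. By compactness, one fixed time brings these points, and those of $Z$, within $\rho'/2$ of $\Gamma_f$. Iterate this step. ∎

We use one pair $L,\rho$ for all the finitely many branches needed. We take $\rho$ so small that the $\rho$-neighbourhoods of the attracting branches lie in their basins, and that $v\ne0$ within $\rho$ of the cycles.

### Retrapping

Let $Q>D_+$ and fix $0\le K_*<\min(Q,D_-)$. Let $t_j$ be the time on the falling ramp at which $F=R_+-j\eta$.

For $-K_*\le F\le R_+-\eta$, let $\xi,\zeta$ be coordinates along the unstable and stable eigenvectors of the saddle $s(F)+n$, with $\xi>0$ to the right. The *block* $B_n$ is the square $|\xi|,|\zeta|\le r$, where $r\ll\min(\rho,\eta)$. In it,

$$\dot\xi=\nu\xi+O(r^2+1/T),\qquad \dot\zeta=-(\nu+b)\zeta+O(r^2+1/T).$$

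So solutions leave only through the left face $\xi=-r$ or the right face $\xi=r$, and they do so transversally.

As $r\to0$, frozen orbits starting on such a face leave a fixed neighbourhood of the saddle ever closer to the corresponding separatrix. Hence, on any compact range of forces where that separatrix tends to an attractor, the whole face lies in its basin for small $r$.

By Lemma 1(ii) and compactness, there is an $L_1$, independent of $T$, such that every solution visits a block or the $\rho$-neighbourhood of a well during $[t_1,t_1+L_1]$. We call a solution

- an **$n$-canard** if it lies in $B_n$ throughout $[t_1+L_1,t_2]$;
- **trapped in well $n$** if at time $t_3$ it is within $\rho$ of $(w(F)+n,0)$.

By Lemma 2(b), a solution that is not a canard is trapped.

Let $\psi$ be the continuous function that vanishes at $-K_*$, equals $1$ for $f\ge R_+-3\eta$, and is linear in between.

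**Lemma 3.** *Let a solution depend continuously on $\lambda$ in a compact interval. For large $T$ there is a continuous function $a(\lambda)$ with the following properties.*

*(i) $a-x(t_1)$ is bounded independently of $T$.*

*(ii) If $a=n$ is an integer, the solution follows well $n$ within $\rho/2$ from time $t_4$ on, as long as $F$ stays in the range of the well branch.*

*(iii) If $a=n+\frac12-\frac12\psi(-K)$ with $0<K<K_*$, the solution stays in $B_n$ from $t_2$ until $F=-K$, and then leaves through the left face.*

*Proof.* For a solution trapped in well $n$, put $a=n$. For an $n$-canard, let $f_e$ be the force at its first exit from $B_n$ at or after $t_2$, and put

$$a=n+\tfrac12\mp\tfrac12\psi(f_e).$$

The upper sign is for the left face. If there is no exit before $F=-K_*$, put $a=n+\frac12$.

These prescriptions are given on finitely many closed sets that cover the interval. Each is continuous, because exits are transversal. An $n$-canard that is also trapped has left $B_n$ by time $t_3$, so $\psi(f_e)=1$. By Lemmas 1(ii) and 2(b), it then goes to well $n$ or $n+1$ according to the face. The prescriptions therefore agree on overlaps, and $a$ is continuous.

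Property (i) holds because the solution moves by at most $WL_1$ before reaching a block or a well. Properties (ii) and (iii) follow from the definition and Lemma 2(b). ∎

The reflected lemma applies on the rising ramp near $F=-R_-$, where we take $K_*=0$.

### From one trajectory to the ensemble

A *reference solution* starts from rest at the origin at the beginning of a pulse. We follow it for one or two pulses. Suppose that this time splits into a fixed number of *stretches*, on which it stays within $\rho$ of a branch, and *transitions* of total length $O(\eta T)$. Shrinking the stretches slightly, we make them unions of steps of length $L$.

Let $\Lambda(t)$ be the integral, from the starting time, of $\ell(F)+\eta$ on stretches and of the Lipschitz constant of the vector field on transitions. Let $\mathcal B$ be the closed disc of radius $\rho$ about the origin.

**Lemma 4.** *Suppose that $\Lambda$ decreases during an initial time proportional to $T$ and afterwards stays below $-cT$. Suppose also that the reference solution ends within $\rho/2$ of $(n,0)$. Then, for large $T$, the flow is a contraction from $\mathcal B$ into the interior of $\mathcal B+(n,0)$. It also maps into that interior any fixed compact subset of the undriven basin of the origin.*

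*Proof.* By induction over steps and transitions, the flow is Lipschitz on $\mathcal B$ with constant $e^{\Lambda(t)}\le1$. Indeed, this bound keeps the image in the disc of radius $\rho$ about the reference point. On a stretch that disc lies within $2\rho$ of the branch, so Lemma 2(a) applies to the next step. On a transition we use Gronwall's inequality. The final constant is at most $e^{-cT}$.

A compact subset of the undriven basin comes within $\rho$ of the reference solution after a bounded number of steps, at a time $t_0$ say. Since $\Lambda(t)\le\Lambda(t_0)$ for $t\ge t_0$, the induction can be restarted there. ∎

Finitely many translates of such a compact set carry $\mathbb P$-measure at least $1-\varepsilon$. So if Lemma 4 applies over a full period, or to each pulse in turn, the contraction principle gives $\varepsilon$-locking at the total displacement divided by $T$. The contraction and the inclusions persist under small changes of $\lambda$.

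For $Q>D_+$, the reference solution of the positive pulse follows the well until $F=D_+-\eta$. By Lemmas 1(i) and 2(b), it follows the cycle from $F=D_++2\eta$, over the peak, down to $F=R_++\eta$. Lemma 2(a) gives

$$x(t_1)=X+O(\eta T),\qquad X=\sigma_\uparrow[G_+(Q)-A_+]+\sigma_\downarrow G_+(Q)=\frac{T}{2Q}[G_+(Q)-\alpha A_+]. \tag{2}$$

If it is then trapped, it visits only wells and a cycle. Since $\mu=b/2$ near $f=0$ and $\ell\le0$ on these branches, the hypothesis on $\Lambda$ holds for small $\eta$. The same is true of a pulse spent entirely in the well.

## 4. Results and discussion

The hysteretic averaging rule of [8–10], applied to the present drive, predicts the current

$$J_0=\frac1{2Q}\begin{cases}0,&Q<D_+,\\ G_+(Q)-\alpha A_+,&D_+<Q<D_-,\\ G_+(Q)-G_-(Q)-\alpha A_++(1-\alpha)A_-,&Q>D_-.\end{cases} \tag{3}$$

### a) Influence of the phase $\lambda$

Let $D_+<Q<D_-$. The negative pulse is then too weak to depin the particle, and $J_0>0$ at every phase. For $R_-\le K<Q$ define

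$$J_K=\frac{G_+(Q)-G_-(Q)-\alpha A_++(1-\alpha)G_-(K)}{2Q},\qquad M=\int_0^{D_+}\mu\,df,\qquad N(K)=\int_{-K}^{R_+}\nu\,df .$$

**Theorem 1.** *Let $D_+<Q<D_-$, $R_-\le K<Q$ and $0<\alpha_1<\alpha_2<1$, and assume*

$$\alpha_1M>(1-\alpha_1)N(K). \tag{4}$$

*For every $\varepsilon>0$ and every sufficiently large $T$ the following hold.*

*(a) There are phases $\lambda_1<\lambda_1'<\dots<\lambda_m<\lambda_m'$ in $[\alpha_1T/2,\alpha_2T/2]$, with*

$$m\ge(1-\varepsilon)(\alpha_2-\alpha_1)\frac{A_+T}{2Q},$$

*such that the ratchet is $\varepsilon$-locked at $J_0$ near each $\lambda_j$ and at $J_K$ near each $\lambda_j'$.*

*(b) At every phase in this range, every trajectory satisfies $\liminf_{t\to\infty}x(t)/t\ge J_{R_-}-\varepsilon$.*

*Proof.* Choose $R_-<K_1<K_2<K_*<Q$ such that (4) holds for $K_2$, and $|J_{K'}-J_K|<\varepsilon/2$ for $K'\in[K_1,K_2]$. Then take $\eta$ small. Apply Lemma 3 to the reference solution starting at $t=0$.

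*Direct transport.* By (2), $a(\lambda)=X+O(\eta T)$. Across the phase range, $a$ therefore drops by $(\alpha_2-\alpha_1)A_+T/2Q+O(\eta T)$. Let $\lambda_1<\dots<\lambda_{m+1}$ be the first phases at which it reaches the successive integers in between. Their number satisfies the stated bound.

At $\lambda_j$ the solution follows a well from time $t_4$ to the end of the period, because $Q<D_-$. Lemma 4 gives locking at $X/T+O(\eta)=J_0+O(\eta)$.

*Release onto the backward cycle.* Between $\lambda_j$ and $\lambda_{j+1}$, the function $a$ passes from some $n+1$ to $n$. By Lemma 3(iii), this interval contains a closed subinterval $I$ on which the solution leaves $B_n$ to the left at a force $-K(\lambda)\in[-K_2,-K_1]$, with the two extreme values taken at the ends of $I$. On $I$ we have $X=n+O(\eta T)$, so $\alpha$ varies by only $O(\eta)$.

By Lemma 1(ii), the left face lies in the basin of the backward cycle. The solution follows this cycle through the minimum $F=-Q$ and up to $F=-R_--\eta$. When $F=-R_-+\eta$, its position is

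$$X-\sigma_\downarrow[G_-(Q)-G_-(K(\lambda))]-\sigma_\uparrow G_-(Q)+O(\eta T)=TJ_{K(\lambda)}+O(\eta T). \tag{5}$$

*Recapture.* Since $G_-(K_2)>G_-(K_1)$, the values of (5) at the two ends of $I$ differ by an amount proportional to $T$, provided $\eta$ is small. Apply the reflected Lemma 3 to the family $\lambda\in I$. The resulting continuous function takes an integer value at some $\lambda_j'\in I$. At this phase the solution follows a well from $F=-R_-+4\eta$ until $t=T$.

*Stability.* At $\lambda_j'$ the successive stretches are a well, the forward cycle, a saddle, the backward cycle and a well. On the first, $\Lambda$ decreases until $F=0.07$, and it can then regain only $O(\eta T)$. After the first stretch,

$$\Lambda(t)\le-\sigma_\uparrow M+\sigma_\downarrow N(K_2)+O(\eta T)\le-cT,$$

by (4). Lemma 4 and (5) give $\varepsilon$-locking at $J_K$. This proves (a).

*The lower bound.* Put $\underline u(f)=0$ for $f>-R_-$ and $\underline u(f)=-u_-(|f|)$ for $f<-R_-$. For $|f|\le Q$ and $f\ne-R_-$, every frozen orbit has lower mean velocity at least $\underline u(f)$. For $f>0$ this holds because the decrease of energy bounds the backward displacement. For $f\le0$ it follows from Lemma 1(ii).

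By compactness, whenever $|f+R_-|\ge\eta$, each state has a time, between $1$ and a fixed bound, over which its mean velocity exceeds $\underline u(f)-\eta$. For large $T$, the driven system has the same property with $2\eta$ in place of $\eta$. We concatenate these time intervals.

Moreover, every solution follows the forward cycle on the stretch used in (2). The displacement over a period is therefore at least

$$X-(\sigma_\uparrow+\sigma_\downarrow)G_-(Q)-O(\eta T)=TJ_{R_-}-O(\eta T).$$

This proves (b). ∎

**Corollary.** *Let $0<b\le0.1$ and $D_+<Q<D_-$. As $\lambda$ runs through $(0.475\,T,\,0.5\,T)$, the current changes sign at least*

$$\big(A_+/20Q-o(1)\big)\,T$$

*times as $T\to\infty$, where $A_+>0.0022/b$. For $b=0.1$, $Q=0.103$ and every large $T$, it alternates at least $T/100$ times between values above $0.09$ and values below $-0.07$.*

*Proof.* We have $M\ge0.035b$ and $N(R_-)<1.05\times0.6b=0.63b$. So (4) holds with $K=R_-$ and $\alpha_1=0.95$. Lemma 1(iii) gives $A_+\ge D_+^2/2b-0.054b>0.0022/b$. For $\alpha\ge0.95$ it also gives

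$$2QJ_{R_-}\le0.054b-0.95A_+<-\frac{0.0015}{b},\qquad 2QJ_0\ge G_+(Q)-A_+>0 .$$

Theorem 1 then yields $2m-1$ sign changes, and we let $\alpha_2\to1$ and $\varepsilon\to0$. For $b=0.1$ and $Q=0.103$, one has $G_+(Q)-A_+\ge(Q^2-D_+^2)/2b-0.054b>0.02$, and the stated numbers follow. ∎

These are the friction and, to three digits, one of the amplitudes used in [7]. By Theorem 1(b), no trajectory can have an asymptotically larger reversed current than the one reached here.

### b) Two-parameter current reversal diagram

**Theorem 2.** *Let $Q>0$ with $Q\ne D_\pm$, let $0<\alpha_1<\alpha_2<1$, and let $\varepsilon>0$. There are $c,T_0>0$ and a set $\mathcal E$ of pairs $(\lambda,T)$ with*

$$\operatorname{area}\big(\mathcal E\cap\{T\ge T_1\}\big)\le e^{-cT_1}\qquad\text{for all }T_1\ge T_0,$$

*such that the ratchet is $\varepsilon$-locked at $J_0$ whenever $T\ge T_0$, $\alpha\in[\alpha_1,\alpha_2]$ and $(\lambda,T)\notin\mathcal E$.*

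*For $Q>D_-$, the current $J_0$ is positive for $\alpha<\alpha^*(Q)$ and negative for $\alpha>\alpha^*(Q)$, where*

$$\alpha^*(Q)=\frac{A_-+G_+(Q)-G_-(Q)}{A_++A_-},\qquad \Big|\alpha^*(Q)-\frac45\Big|\le4.3\,b^2 . \tag{6}$$

*Proof.* Let $\mathcal E$ be the set where the reference solution of some pulse exceeding its depinning force is a canard. Outside $\mathcal E$, each reference solution either is trapped or never leaves its well. Lemma 4 then applies to both pulses, and (2) and its reflection give (3).

We bound the area for the positive pulse; the negative pulse is treated by reflection. Fix the rise time $\lambda$ and vary the fall time $\tau=T/2-\lambda$. Measure time from the peak, so that $F=Q(1-t/\tau)$. The state at the peak does not depend on $\tau$.

*Step 1: a canard has $v>0$ from the peak until $t_{3/2}$.* This is true down to $F=R_++\eta$, since the solution follows the cycle. Suppose that $v$ first vanishes at a time $t_0\le t_{3/2}$, at the point $x_0$. Then $V'(x_0)\ge F(t_0)$, so $x_0\in[w+n,s+n]$ at that force, for some $n$. Put

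$$U(x,t)=V(x)-V(x_0)-F(t)(x-x_0),\qquad H=v^2/2+U .$$

Then $H(t_0)=0$ and $\dot H=-bv^2+|\dot F|(x-x_0)$. Just after $t_0$ we have $x<x_0$; if $\dot v(t_0)=0$, this follows from $\ddot v(t_0)=\dot F<0$. So $H$ becomes negative, and both $H<0$ and $x<x_0$ persist.

Between $t_0$ and $t_2$, the saddle $s+n$ moves right by at least $\eta/2.2\gg r$. Also, $U$ increases from $x_0$ to $s+n$, so

$$U(s+n-1,t)=U(s+n,t)+F(t)\ge R_+/2\qquad (t_0\le t\le t_2).$$

Since $U<0$ along the solution, it stays a fixed distance to the right of $s+n-1$. It therefore lies in no block at time $t_2$, and it is not a canard.

*Step 2: comparison.* Suppose that $\tau_1<\tau_2\le\tau_1+1$ both give $n$-canards $x_1,x_2$, with forces $F_1\le F_2$. While $v>0$, use $x$ as the independent variable. The quantities $y=v^2/2$ and $\vartheta=-t$ satisfy

$$y'=F_i(-\vartheta)-b\sqrt{2y}-V'(x),\qquad \vartheta'=-(2y)^{-1/2}.$$

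The off-diagonal partial derivatives are positive, because the force is falling. For such a cooperative system, Kamke's comparison theorem [20] says that a larger right-hand side gives a componentwise larger solution. So the second solution reaches each position no later than the first. Hence $d=x_2-x_1\ge0$ as long as both velocities are positive.

*Step 3: the two fall times are exponentially close.* There is a common time interval of length at least $cT$ on which both solutions lie in their blocks $B_n$ and Step 2 applies. On it, $V''\le-k_0<0$ between $x_1$ and $x_2$, and $F_2-F_1\ge h:=c(\tau_2-\tau_1)/T$. Therefore $\phi=d+h/k_0$ satisfies

$$\ddot\phi+b\dot\phi-k_0\phi\ge0,\qquad h/k_0\le\phi\le C .$$

The characteristic roots of this operator have opposite signs. Comparing $\phi$ with the two exponential solutions by the maximum principle gives $\phi\le Ce^{-c'T}$ at the midpoint. Thus $\tau_2-\tau_1\le C'Te^{-c'T}$.

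There are $O(T)$ possible values of $n$ and $O(T)$ unit intervals of $\tau$. For each $\lambda$, the canard values of $\tau$ therefore have exponentially small measure. Integrating over $\lambda$ proves the area bound.

Finally, (3) is decreasing and affine in $\alpha$, which gives the formula for $\alpha^*$. Since $D_-=2D_+$,

$$5(A_++A_-)\big(\alpha^*-\tfrac45\big)=\big[5e_-(Q)-e_-(D_-)\big]-\big[5e_+(Q)-4e_+(D_+)\big].$$

By Lemma 1(iii), each bracket lies in $[0,0.27b]$, and $A_++A_->0.0126/b$. This proves (6). ∎

The diagram for slow driving is therefore as follows.

| Amplitude | Current outside $\mathcal E$ | Reversals with the phase |
|---|---|---|
| $Q<D_+$ | tends to zero | none in the limit |
| $D_+<Q<D_-$ | positive | at least $cT$, through windows in $\mathcal E$ |
| $Q>D_-$ | affine in $\lambda$ | one line, at $\lambda/T=2/5+O(b^2)$ |

## 5. Conclusion

The phase of a triangular drive controls this ratchet in two ways. Above both depinning forces, it weights the two hysteresis loops against each other and reverses the current along one explicit line. Between the depinning forces, it can balance almost the whole ensemble on a barrier top until backward running becomes possible. This produces a number of reversals at least proportional to the period, and it attains the largest possible reversed current.

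The results are asymptotic. We have not computed how large $T$ must be, so they do not certify the simulations of [7] at $T\approx9.38$. Condition (4) is sufficient, and we do not claim that it is necessary. The canard windows of Theorem 1 lie in an exponentially small set, so we expect them to be observable only at moderate periods and weak noise.
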